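\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\tlie}[1]{\tilde{\mathfrak{#1}}}
\newcommand{\hlie}[1]{\hat{\mathfrak{#1}}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\W}{\mathcal W}
\newcommand{\wa}{\widehat{\mathcal W}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ad}{ad}

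\title{On Demazure modules of rational level\\ and local Weyl modules for affine hyperalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, uniform in the Lie type and in the characteristic, of the theorem of Bianchi, Macedo, and Moura on Demazure flags and tensor product factorizations of local Weyl modules for hyper current and hyper loop algebras. The idea is to allow the level of a Demazure module to be any positive rational number. A graded local Weyl module is then a Demazure module of level $1/r^\vee$, where $r^\vee$ is the lacing number, and a count of Lakshmibai--Seshadri paths shows that a Demazure module has a flag of every higher level. The proof also covers type $G_2$ in characteristics $2$ and $3$, which the original theorem excludes.
\end{abstract}

\section*{Introduction}

Let $\lie g$ be a finite-dimensional complex simple Lie algebra. Local Weyl modules, introduced by Chari and Pressley \cite{CP}, are the universal finite-dimensional highest-weight modules for the loop algebra of $\lie g$. They factor into tensor products of modules supported at single points, and each factor is a translate of a graded module for the current algebra $\lie g[t]$. For simply laced $\lie g$, these graded modules are level one Demazure modules \cite{CP,CL,FoL}. In the other types, Naoi \cite{Na} showed that they are filtered by such modules.

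Jakeli\'c and Moura \cite{JM} began the study of local Weyl modules for the corresponding hyperalgebras over an algebraically closed field $\F$. Bianchi, Macedo, and Moura \cite{BMM} proved that all the above statements hold over $\F$, provided the characteristic is not $2$ or $3$ in type $G_2$. Their proof takes as input the theorem in characteristic zero, the case of $\lie{sl}_2$ \cite{JM2}, Mathieu's results on Demazure modules in positive characteristic \cite{Ma88,Ma89}, and the flags which Joseph \cite{Jo06} obtained from global bases of quantum groups. It also requires a reduction to the subalgebra generated by the short simple roots, and computations in rank two which are long in type $G_2$.

Our goal is to prove the theorem of \cite{BMM} without any of these ingredients. Apart from the integral PBW theorem and textbook facts, we quote one result: the dimension of a complex Demazure module is a number of Lakshmibai--Seshadri (LS) paths (Theorem \ref{t:LS}).

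The relations defining the Demazure module $D_\F(\ell,\lambda)$ make sense for all rational $\ell>0$. We show that they amount to a single inequality: a weight $\mu$ may occur in degree $r$ only if
\[
|\mu|^2+2\ell r\le|\lambda|^2 .
\]
As $\ell$ increases, the module shrinks when some weight of positive degree attains equality. The vectors of such weights generate a filtration, whose factors are clearly quotients of Demazure modules of slightly higher level. To see that the quotients are not proper, we apply the same procedure while scaling the whole affine weight $\lambda+\ell\Lambda_0$ down to zero. The resulting upper bound for the dimension is a number of LS paths. For integral weights this bound is attained, so nothing is lost at any intermediate step.

Several of the ideas have earlier sources. Describing Demazure modules by a bound on the norms of weights is due, for finite type and integral weights, to Polo \cite{Po}; see also van der Kallen \cite{vdK}. Littelmann \cite{Li98} constructed bases indexed by LS paths using the quantum Frobenius map. Chiriv\`i, Fang, and Littelmann \cite{CFL} take powers of functions on Schubert varieties to clear denominators and then compare with the LS path formula; Sections \ref{ss:ext} and \ref{ss:count} are close to this in spirit. Feigin and Makedonskyi \cite{FM} decompose local Weyl modules in characteristic zero by strengthening the relations one at a time and counting alcove paths, with separate arguments in rank two. The use of the Chinese remainder theorem in Section \ref{ss:tp} follows the familiar argument in characteristic zero \cite{CP,FeL,CFK}. Finally, over $\C$ and for integer levels, flags of higher level were obtained by Joseph and Naoi \cite{Jo06,Na} in simply laced types, and by Kato \cite{Kato}, with homological methods, in simply laced and twisted types. What we add is the variation of the level through rational values, which reduces the existence of flags to the path count.

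The paper is arranged in five sections. Section \ref{s:main} fixes notation and states the theorem, and Section \ref{s:lem} contains some elementary lemmas. In Section \ref{s:fd} we define modules by bounding norms, study their extremal weights, and identify $D_\F(\ell,\lambda)$ among them. The flags are constructed in Section \ref{s:flags}, and the theorem is deduced in Section \ref{s:proof}.

\section{The main results}\label{s:main}

\subsection{Finite type data}

We keep the notation of \cite{BMM} where possible. Fix a triangular decomposition $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$, with roots $R\supset R^+$, simple roots $\alpha_i$ ($i\in I$), highest root $\theta$, and Weyl group $\W$. Fix a Chevalley basis $\{x_\alpha^\pm,h_i\}$ and put $h_\alpha=[x_\alpha^+,x_\alpha^-]$ for $\alpha\in R^+$. The weight lattice is $P$, the set of dominant weights is $P^+$, and $Q^+=\Z_{\ge0}R^+$. The invariant form is normalized by $(\theta,\theta)=2$. Put $r_\alpha^\vee=2/(\alpha,\alpha)$, and let $r^\vee\in\{1,2,3\}$ be the largest of these numbers.

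\subsection{Affine type data}

For a subalgebra $\lie a\subseteq\lie g$, write $\tlie a=\lie a\otimes\C[t^{\pm1}]$, $\lie a[t]=\lie a\otimes\C[t]$, and $\lie a[t]_\pm=\lie a\otimes t^{\pm1}\C[t^{\pm1}]$. Let $\hlie g$ be the untwisted affine Kac--Moody algebra of $\lie g$ and $\hlie g'$ its derived algebra. The invariant form on $E=\Q P\oplus\Q\Lambda_0\oplus\Q\delta$ is determined by
\[
|\xi|^2:=(\xi,\xi)=|\mu|^2+2\ell r\qquad\text{for}\quad \xi=\mu+\ell\Lambda_0+r\delta .
\]
We call $\ell$ the level and $r$ the degree of $\xi$, and denote by $X$ the set of elements of positive level. The function $|\cdot|^2$ is convex on each hyperplane of fixed level.

For a real root $\beta=\pm\alpha+s\delta$, with $\alpha\in R^+$ and $s\in\Z$, put $x_\beta=x^\pm_{\alpha,s}=x_\alpha^\pm\otimes t^s$, $h_\beta=[x_\beta,x_{-\beta}]$, and
\begin{equation}\label{e:pair}
\pr\xi\beta=\frac{2(\xi,\beta)}{(\beta,\beta)}=\pm\mu(h_\alpha)+s\ell r_\alpha^\vee .
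\end{equation}
The reflections $s_\beta\xi=\xi-\pr\xi\beta\beta$ generate the affine Weyl group $\wa$. We say that $\xi$ is integral if every $\pr\xi\beta$ is an integer. We shall often use that
\begin{equation}\label{e:norm}
|\xi+k\beta|^2-|\xi|^2=k\,(k+\pr\xi\beta)\,|\beta|^2 .
\end{equation}

As positive affine roots we choose the roots of
\[
\lie m=\lie n^-\oplus\lie g[t]_+ .
\]
This is the usual choice attached to $-R^+$, so the simple affine roots are the $-\alpha_i$ and $\theta+\delta$. Let $\hat Q^+$ be the monoid they generate. For $\gamma\in\hat Q^+\setminus\{0\}$,
\begin{equation}\label{e:pos}
\text{either}\quad|\gamma|^2>0,\qquad\text{or}\quad |\gamma|^2=0\ \text{ and }\ (\xi,\gamma)>0\ \text{ for all }\xi\in X,
\end{equation}
the second case being that of the multiples of $\delta$.

\subsection{Integral forms and hyperalgebras}

Write $x^{(k)}=x^k/k!$ and
\[
\Lambda_i^\pm(u)=\sum_{r\ge0}\Lambda_{i,\pm r}u^r=\exp\Big(-\sum_{s>0}\frac{h_i\otimes t^{\pm s}}{s}u^s\Big).
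\]
The elements $x_\beta^{(k)}$ generate Garland's integral forms $U_\Z(\hlie g')$ and $U_\Z(\tlie g)$. For a subalgebra $\lie a$, let $U_\Z(\lie a)$ be the intersection of the relevant form with $U(\lie a)$. Throughout, $\F$ is an algebraically closed field of arbitrary characteristic, $U_\F(\lie a)=\F\otimes U_\Z(\lie a)$, and $U_\F(\lie a)^0$ is the augmentation ideal of this Hopf algebra.

Each subalgebra $\lie a$ we consider is a direct sum of pieces of three kinds: real root spaces $\C x_\beta$, lines $\C h_\beta$ with $\beta$ simple, and $\lie h[t]_\pm$. The PBW theorem \cite{Ga,Mi} says that multiplication, in any order, identifies $U_\Z(\lie a)$ with the tensor product of the forms of the pieces. These are, respectively, the span of the $x_\beta^{(k)}$, the span of the $\binom{h_\beta}k$, and the polynomial ring in the $\Lambda_{i,\pm r}$ with $i\in I$, $r>0$. Recall also that $U_\Z(\lie g)$ is generated by the $(x^\pm_{\alpha_i})^{(k)}$.

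All our modules are weight modules: they are graded by $P$ or by $E$, compatibly with the action, and those $\binom{h_\beta}{k}$ which belong to the algebra act on the weight space $V_\mu$ by $\binom{\pr\mu\beta}k$. In this way each $\lambda\in P$ is a character of $U_\F(\lie h)$. The piece of degree $r$ of a graded $U_\F(\lie g[t])$-module $V$ is denoted by $V[r]$.

\subsection{Demazure and local Weyl modules}

For $\lambda\in P^+$ and $a\in\F^\times$, let $\bom_{\lambda,a}$ be the tuple of polynomials $((1-au)^{\lambda(h_i)})_{i\in I}$. A product $\bom=\prod_j\bom_{\lambda_j,a_j}$ defines the character of $U_\F(\tlie h)$ which restricts to $\lambda=\sum_j\lambda_j$ on $U_\F(\lie h)$ and maps $\Lambda_i^\pm(u)$ to $\prod_j(1-a_j^{\pm1}u)^{\lambda_j(h_i)}$. The local Weyl module $W_\F(\bom)$ is the $U_\F(\tlie g)$-module with one generator $w$ and relations
\[
U_\F(\tlie n^+)^0w=0,\qquad hw=\bom(h)w,\qquad (x_\alpha^-)^{(k)}w=0,
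\]
for $h\in U_\F(\tlie h)$, $\alpha\in R^+$, and $k>\lambda(h_\alpha)$. The graded local Weyl module $W^c_\F(\lambda)$ is the $U_\F(\lie g[t])$-module with one generator $v$, of degree $0$ and weight $\lambda$, and relations
\[
U_\F(\lie n^+[t])^0v=U_\F(\lie h[t]_+)^0v=0,\qquad (x_\alpha^-)^{(k)}v=0\quad(\alpha\in R^+,\ k>\lambda(h_\alpha)).
\]
For a \emph{rational} number $\ell>0$, let $D_\F(\ell,\lambda)$ be its quotient by the further relations
\begin{equation}\label{e:Drel}
(x^-_{\alpha,s})^{(k)}v=0\qquad(\alpha\in R^+,\ s\ge0,\ k>\max\{0,\lambda(h_\alpha)-s\ell r_\alpha^\vee\}).
\end{equation}
The same module with $v$ placed in degree $m$ is denoted by $D_\F(\ell,\lambda,m)$.

The following is the main theorem of \cite{BMM}, with no restriction on the characteristic.

\begin{thm}\label{t:main}
Let $\lambda\in P^+$.
\begin{enumerate}[(a)]
\item For simply laced $\lie g$, we have $W_\F^c(\lambda)\cong D_\F(1,\lambda)$ as $U_\F(\lie g[t])$-modules.
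\item There is a filtration by $U_\F(\lie g[t])$-submodules $0=W_0\subset\dots\subset W_k=W^c_\F(\lambda)$ such that $W_j/W_{j-1}\cong D_\F(1,\lambda_j,m_j)$, where $k\ge1$, $\lambda_j\in P^+$, and $m_j\in\Z_{\ge0}$ do not depend on $\F$.
\item For each $a\in\F^\times$, the module $W_\F(\bom_{\lambda,a})$ becomes isomorphic to $W_\F^c(\lambda)$ after pulling back by a suitable automorphism $\varphi_a$ of $U_\F(\lie g[t])$.
\item If $\lambda_1,\dots,\lambda_m\in P^+$ and $a_1,\dots,a_m\in\F^\times$ are distinct, then
\[
W_\F\Big(\prod_{j=1}^m\bom_{\lambda_j,a_j}\Big)\cong\bigotimes_{j=1}^mW_\F(\bom_{\lambda_j,a_j}).
\]
\end{enumerate}
\end{thm}

Parts (a) and (b) will follow from two more precise statements: $W_\F^c(\lambda)=D_\F(1/r^\vee,\lambda)$ (Theorem \ref{t:weyl}), and $D_\F(\ell,\lambda)$ has a flag of level $\ell'$ whenever $\ell'>\ell$ (Theorem \ref{t:flag}).

\section{Further notation and technical lemmas}\label{s:lem}

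\subsection{Subalgebras of rank one}

Let $\beta$ be a real root, $e=x_\beta$, and $f=x_{-\beta}$. Let $V$ be a weight module for a hyperalgebra containing the divided powers of $e$ and $f$. Suppose $v\in V_\mu$ is killed by all $f^{(j)}$ with $j>0$, and put $n=-\pr\mu\beta$. Kostant's commutation formula \cite[Lemma 26.2]{Hu} gives
\begin{equation}\label{e:kos}
f^{(j)}e^{(k)}v=\binom{n-k+j}{j}e^{(k-j)}v,
\end{equation}
where negative divided powers are zero. If $n\ge0$, it follows that $f^{(n)}e^{(n)}v=v$, and that the span of the $e^{(k)}v$ with $k>n$ is stable under all $f^{(j)}$.

\begin{lem}\label{l:sym}
If $V$ is generated by a vector which is killed by $e^{(k)}$ and $f^{(k)}$ for all large $k$, then the weight multiplicities of $V$, and of its weight submodules, are $s_\beta$-invariant.
\end{lem}

\begin{proof}
We have $e^{(k)}u=\sum_j(\ad e)^{(j)}(u)\,e^{(k-j)}$, and $\ad e$ is locally nilpotent; likewise for $f$. So every vector is killed by $e^{(k)}$ and $f^{(k)}$ for large $k$, and $V$ is a sum of finite-dimensional $U_\F(\lie{sl}_2)$-modules. The operator $\exp(e)\exp(-f)\exp(e)$, defined using divided powers, then maps $V_\mu$ onto $V_{s_\beta\mu}$ and preserves submodules.
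\end{proof}

\begin{lem}\label{l:wts}
Each $W_\F^c(\lambda)[r]$ is finite-dimensional. Its weights $\mu$ satisfy $|\mu|^2\le|\lambda|^2$, with strict inequality if $r>0$.
\end{lem}

\begin{proof}
Since $W^c_\F(\lambda)=U_\F(\lie n^-[t])v$, each $W^c_\F(\lambda)[r]_\mu$ is finite-dimensional, $\lambda-\mu\in Q^+$, and $\mu=\lambda$ only if $r=0$. By Lemma \ref{l:sym} we may assume that $\mu\in P^+$. Then $|\lambda|^2-|\mu|^2=|\lambda-\mu|^2+2(\lambda-\mu,\mu)\ge|\lambda-\mu|^2$.
\end{proof}

\subsection{The algebra $U$ and its dual}

From now on $U=U_\F(\lie m)$. It is the direct sum of finite-dimensional weight spaces $U_\gamma$, $\gamma\in\hat Q^+$. The comultiplication makes $\cO=\bigoplus_\gamma U_\gamma^*$ a commutative algebra.

\begin{lem}\label{l:domain}
The algebra $\cO$ is an integral domain.
\end{lem}

\begin{proof}
By the PBW theorem, the coalgebra $U$ is the tensor product of $U_\F(\lie h[t]_+)$ and the $U_\F(\C x_\beta)$ for positive real $\beta$. Since $\Delta(x_\beta^{(k)})=\sum_jx_\beta^{(j)}\otimes x_\beta^{(k-j)}$, the graded dual of $U_\F(\C x_\beta)$ is a polynomial ring in one variable. Since $\Delta(\Lambda_{i,r})=\sum_s\Lambda_{i,s}\otimes\Lambda_{i,r-s}$, the Hopf algebra $U_\Z(\lie h[t]_+)$ is a tensor power of the ring of symmetric functions, which is self-dual over $\Z$ \cite[I.5, Example 25]{Mac}. Hence $\cO$ is a polynomial ring.
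\end{proof}

\subsection{The Bruhat order and LS paths}

For $\xi\in X$, let $\Inv(\xi)$ be the finite set of positive real roots $\beta$ with $\pr\xi\beta<0$, and let $\len(\xi)$ be its cardinality. We call $\beta\in\Inv(\xi)$ a \emph{covering root} of $\xi$ if $\len(s_\beta\xi)=\len(\xi)-1$. A covering root is \emph{admissible} if $\pr\xi\beta\in\Z$. Let $\preceq$ be the partial order on $X$ generated by
\[
s_\beta\xi\preceq\xi\qquad\text{for $\beta$ an admissible root of $\xi$}.
\]
Multiplying $\xi$ by a positive rational number preserves its covering roots, but changes which of them are admissible.

The orbit $\wa\xi$ has a unique dominant element $\Lambda$, and $\len$ is the length function of $\wa/\wa_\Lambda$. If $\xi$ is integral, $\preceq$ is thus the Bruhat order on this orbit. In that case the subword property \cite[Chapter 2]{BB} shows that, for a simple root $\beta\in\Inv(\xi)$,
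\begin{equation}\label{e:lift}
\tau\preceq s_\beta\xi\quad\Longrightarrow\quad\tau\preceq\xi\ \text{ and }\ s_\beta\tau\preceq\xi .
\end{equation}

Let $\eta\in X$ be integral, and let $L(\eta)$ be the irreducible $\hlie g$-module whose highest weight is the dominant element of $\wa\eta$. Its weights satisfy $|\mu|^2\le|\eta|^2$ \cite[Proposition 11.4]{Kac}. Consider piecewise linear paths which start at $0$ and have velocity $\tau_i\in\wa\eta$ on $[a_{i-1},a_i]$, where $0=a_0<\dots<a_r=1$ are rational and $\tau_i\ne\tau_{i+1}$. Such a path is an \emph{LS path} if
\[
a_i\tau_{i+1}\preceq a_i\tau_i\qquad\text{for } 0<i<r .
\]
In the terminology of \cite{Li94}, this says that there is an $a_i$-chain for $(\tau_i,\tau_{i+1})$. The next result is \cite[Theorem 5.2]{Li94} combined with the Demazure character formula over $\C$ \cite[Theorem 8.2.9]{Ku}.

\begin{thm}\label{t:LS}
The dimension of the complex Demazure module $U(\lie m)L(\eta)_\eta$ is the number of LS paths with $\tau_1\preceq\eta$.\hfill\qedsymbol
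\end{thm}

The lacing number enters our argument only through the following lemma.

\begin{lem}\label{l:small}
If $\xi\in P+\ell\Lambda_0+\Z\delta$ and $0<\ell<1/r^\vee$, then every admissible root of $\xi$ has degree $0$. Consequently, every $\tau\preceq\xi$ has the same degree as $\xi$.
\end{lem}

\begin{proof}
Suppose $\beta=\pm\alpha+s\delta$ is admissible and $s>0$. Put $k=-\pr\xi\beta\in\Z_{>0}$ and $c=\ell r_\alpha^\vee<1$. By \eqref{e:pair}, $sc$ is an integer, so $s\ge2$.

Define an involution $\iota$ of the set of positive real roots by $\iota(\gamma)=s_\beta\gamma$ if this root is positive, and $\iota(\gamma)=\gamma$ otherwise. It maps $\Inv(s_\beta\xi)$ into $\Inv(\xi)$. This is clear in the first case. In the second, $(\beta,\gamma)>0$, so $(\xi,\gamma)=(s_\beta\xi,\gamma)-k(\beta,\gamma)<0$.

Now $\iota$ fixes $\beta$. It also fixes $\beta+\delta$, because $s_\beta(\beta+\delta)=-\beta+\delta$ has degree $1-s<0$. Both roots lie in $\Inv(\xi)\setminus\Inv(s_\beta\xi)$, as $\pr\xi{\beta+\delta}=c-k<0$ and $\pr{s_\beta\xi}{\beta+\delta}=c+k>0$. Thus $\len(s_\beta\xi)\le\len(\xi)-2$, a contradiction.
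\end{proof}

\section{Finite-dimensional modules}\label{s:fd}

\subsection{Modules with weights of bounded norm}

For $\xi\in X$ and $\gamma\in\hat Q^+$, put $q_\xi(\gamma)=|\xi+\gamma|^2-|\xi|^2=|\gamma|^2+2(\xi,\gamma)$. Define
\[
M(\xi)=U\Big/\sum_{q_\xi(\gamma)>0}UU_\gamma
\qquad\text{and}\qquad
M^\circ(\xi)=U\Big/\sum_{\gamma\ne0,\ q_\xi(\gamma)\ge0}UU_\gamma ,
\]
and give the image $v$ of $1$ the weight $\xi$. Thus $M(\xi)$ is the largest $U$-module generated by a vector of weight $\xi$ whose weights satisfy $|\mu|^2\le|\xi|^2$. The module $M^\circ(\xi)$ is the largest one for which the inequality is strict whenever $\mu\ne\xi$. A weight $\tau$ of a quotient of $M(\xi)$ is called \emph{extremal} if $|\tau|^2=|\xi|^2$.

If $\xi=\mu+\ell\Lambda_0+m\delta$ and $\gamma=\nu+r\delta$, then $q_\xi(\gamma)=|\mu+\nu|^2-|\mu|^2+2\ell r$. As $r\ge0$, only finitely many $\gamma$ satisfy $q_\xi(\gamma)\le0$. Hence $M(\xi)$ is finite-dimensional. It is obtained by base change from the finitely generated abelian group defined in the same way from $U_\Z(\lie m)$, so its dimension over $\F$ is at least its dimension over $\C$. For integral $\eta$, the complex module $M(\eta)$ maps onto the Demazure module, and therefore
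\begin{equation}\label{e:lower}
\dim_\F M(\eta)\ge\dim_\C U(\lie m)L(\eta)_\eta .
\end{equation}

Let $\beta$ be a simple affine root with $n=-\pr\xi\beta\in\Z_{\ge0}$, and put $\lie p_\beta=\lie m\oplus\C h_\beta\oplus\C x_{-\beta}$. Let $Z$ be the $U_\F(\lie p_\beta)$-module induced from a vector $z$ of weight $\xi$ killed by all $x_{-\beta}^{(j)}$, $j>0$. It is free over $U$ with basis $z$.

\begin{lem}\label{l:par}
The kernel $J$ of the $U$-linear map $Z\to M(\xi)$, $z\mapsto v$, is a $U_\F(\lie p_\beta)$-submodule. In particular, $M(\xi)$ is a $U_\F(\lie p_\beta)$-module.
\end{lem}

\begin{proof}
Let $Y\subseteq J$ be spanned by the vectors $x_\beta^{(k)}z$ with $k>n$ and by the spaces $Z_\mu$ with $|\mu|^2>|\xi|^2$ and $\pr\mu\beta\le0$. By \eqref{e:kos} and \eqref{e:norm}, $Y$ is stable under all $x_{-\beta}^{(j)}$. By the PBW theorem, $UY$ is then a $U_\F(\lie p_\beta)$-submodule. The weights of $Z/UY$ are $s_\beta$-invariant by Lemma \ref{l:sym}. Those with $\pr\mu\beta\le0$ satisfy $|\mu|^2\le|\xi|^2$, hence all of them do. So $J=UY$.
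\end{proof}

\subsection{Extremal weights}\label{ss:ext}

Let $K(\xi)\subseteq M(\xi)$ be the submodule generated by the vectors $x_\beta^{(-\pr\xi\beta)}v$, where $\beta$ runs over the admissible roots of $\xi$.

\begin{prop}\label{p:ext}
Let $\xi\in X$ and let $\tau$ be an extremal weight of $M(\xi)$. Then:
\begin{enumerate}[(a)]
\item $\dim M(\xi)_\tau=1$;
\item $M(\xi)_\tau\subseteq K(\xi)$ if $\tau\ne\xi$;
\item $\tau\preceq\xi$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{1)} Assume first that $\xi$ is integral. We prove (a) and (c) by induction on $\len(\xi)$. If $\xi$ is dominant, then $M(\xi)=\F v$ by \eqref{e:pos}. Otherwise, choose a simple root $\beta$ with $n=-\pr\xi\beta>0$ and apply Lemma \ref{l:par}. The submodule $M'=Ux_\beta^{(n)}v$ is a quotient of $M(s_\beta\xi)$. Since $v=x_{-\beta}^{(n)}x_\beta^{(n)}v$, the PBW theorem gives $M(\xi)=\sum_kx_{-\beta}^{(k)}M'$. Choose $\sigma\in\{\tau,s_\beta\tau\}$ with $\pr\sigma\beta\ge0$. By \eqref{e:norm}, no $\sigma+k\beta$ with $k>0$ is a weight, so $M(\xi)_\sigma=M'_\sigma$. By Lemma \ref{l:sym}, this space has the same dimension as $M(\xi)_\tau$. The induction hypothesis and \eqref{e:lift} now give (a) and (c).

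For (b), let $L$ be obtained by base change to $\F$ from the $U_\Z(\hlie g')$-lattice of $L(\xi)$ generated by a highest-weight vector. There is a $U$-linear map $M(\xi)\to L$ which does not kill $v$. If $\sigma\in\wa\xi$ and $\beta\in\Inv(\sigma)$, then $x_\beta^{(-\pr\sigma\beta)}$ is injective on $L_\sigma$, by \eqref{e:norm} and \eqref{e:kos}. Apply these operators to $v$ along a chain of covering roots leading from $\xi$ to $\tau$, which exists by (c). We obtain a vector of $K(\xi)_\tau$ with nonzero image in $L$. By (a), it spans $M(\xi)_\tau$.

\textbf{2)} For general $\xi$, choose $N\in\Z_{>0}$ such that $N\xi$ is integral. Regard $M(\xi)^*$ and $M(N\xi)^*$ as subspaces of $\cO$. By convexity, the weights of $M(\xi)^{\otimes N}$ satisfy $|\mu|^2\le|N\xi|^2$, so $Uv^{\otimes N}$ is a quotient of $M(N\xi)$. For $f_1,\dots,f_N\in M(\xi)^*$, the product $f_1\cdots f_N$ is the functional $u\mapsto(f_1\otimes\dots\otimes f_N)(uv^{\otimes N})$. It therefore belongs to $M(N\xi)^*$.

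Let $f,g\in(M(\xi)_\tau)^*$ be nonzero. Then $f^N$ and $f^{N-1}g$ lie in $(M(N\xi)_{N\tau})^*$, so they are proportional by step 1. Since $\cO$ is a domain, $f$ and $g$ are proportional. This proves (a).

Now let $\tau\ne\xi$, and suppose that $f\in(M(\xi)_\tau)^*$ vanishes on $K(\xi)$. Let $\beta$ be any covering root of $\xi$, and put $k=-\pr\xi\beta$. Then $f(Ux_\beta^{(j)})=0$ for every integer $j\ge k$: for $j>k$ by \eqref{e:norm}, and for $j=k$ because $\beta$ is then admissible. The iterated coproduct of $x_\beta^{(Nk)}$ is the sum of the tensors $x_\beta^{(j_1)}\otimes\dots\otimes x_\beta^{(j_N)}$ with $\sum_i j_i=Nk$, and in each of them some $j_i\ge k$. Hence $f^N(Ux_\beta^{(Nk)})=0$. Thus $f^N$ vanishes on $K(N\xi)$, and step 1 gives $f^N=0$. So $f=0$, which proves (b).

By (b), an extremal weight $\tau\ne\xi$ is a weight of $Ux_\beta^{(-\pr\xi\beta)}v$ for some admissible $\beta$. This module is a quotient of $M(s_\beta\xi)$, so (c) follows by induction on $\len(\xi)$.
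\end{proof}

\subsection{Graded modules for hyper current algebras}

Let $V$ be a graded $U_\F(\lie g[t])$-module. To \emph{view $V$ at level $\ell$} means to regard it as a $U$-module in which $V[r]_\mu$ has weight $\mu+\ell\Lambda_0+r\delta$.

\begin{lem}\label{l:univ}
Let $\lambda\in P^+$ and $\ell>0$. Suppose $V$ is generated by a vector in $V[0]_\lambda$, and $|\mu|^2+2\ell r\le|\lambda|^2$ whenever $V[r]_\mu\ne0$. Then this vector satisfies the defining relations of $D_\F(\ell,\lambda)$.
\end{lem}

\begin{proof}
The relations ask that the vector be killed by the $\Lambda_{i,r}$ with $r>0$, by the $(x^+_{\alpha,s})^{(k)}$ with $k>0$, and by the elements in \eqref{e:Drel}. By \eqref{e:pair} and \eqref{e:norm}, each of these leads to a weight which violates the inequality.
\end{proof}

The next proposition takes the place of the presentation of Demazure modules due to Joseph, Polo, and Mathieu \cite{Jo85,Po,Ma89}.

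\begin{prop}\label{p:DM}
Viewed at level $\ell$, the module $D_\F(\ell,\lambda)$ is isomorphic to $M(\lambda+\ell\Lambda_0)$.
\end{prop}

\begin{proof}
Put $\xi=\lambda+\ell\Lambda_0$. Let $Z$ be the $U_\F(\lie g[t])$-module induced from the character $\lambda$ of $U_\F(\lie h\oplus\lie n^+)$. It is free of rank one over $U$, and for each $\beta=-\alpha_i$ it restricts to the module of Lemma \ref{l:par}. So the kernel of $Z\to M(\xi)$ is stable under all $(x^+_{\alpha_i})^{(k)}$, and $M(\xi)$ is a graded $U_\F(\lie g[t])$-module. By Lemma \ref{l:univ}, it is a quotient of $D_\F(\ell,\lambda)$.

Since $D_\F(\ell,\lambda)=Uv$, it remains to show that its weights $\xi+\gamma$ satisfy $q_\xi(\gamma)\le0$. Suppose one of them does not. Dividing by all sufficiently high degrees, we get a quotient $V$ which still has this weight and is finite-dimensional by Lemma \ref{l:wts}. By \eqref{e:Drel} and the PBW theorem for $\lie n^-[t]$, $V$ is spanned by monomials in the $x_\beta^{(k)}$, $\beta\in\Inv(\xi)$, applied to $v$. Hence $(\xi,\gamma)<0$ for every weight $\xi+\gamma\ne\xi$ of $V$. Let $a$ be the maximum of $-|\gamma|^2/(2(\xi,\gamma))$ over these weights, so that $a>1$.

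After shifting all weights by $(a-1)\xi$, the module $V$ is a quotient of $M(a\xi)$ with an extremal weight other than $a\xi$. By Proposition \ref{p:ext}(b), we have $x_\beta^{(k)}v\ne0$ for some $\beta\in\Inv(\xi)$, where $k=-a\pr\xi\beta>-\pr\xi\beta$. As every root in $\Inv(\xi)$ has the form $-\alpha+s\delta$ with $\alpha\in R^+$, this contradicts \eqref{e:Drel}.
\end{proof}

\section{Demazure flags}\label{s:flags}

\subsection{Counting paths}\label{ss:count}

\begin{lem}\label{l:ineq}
If $V$ is a nonzero quotient of $M(\xi)$ and $S$ is its set of extremal weights, then $\dim V\le\sum_{\tau\in S}\dim M^\circ(\tau)$.
\end{lem}

\begin{proof}
Enumerate $S$ as $\tau_1,\dots,\tau_k=\xi$ so that the height of $\tau_j-\xi$ is nonincreasing. Let $V_j$ be the submodule generated by $V_{\tau_1},\dots,V_{\tau_j}$. By Proposition \ref{p:ext}(a), $V_j/V_{j-1}$ is generated by one vector of weight $\tau_j$. Its other weights have greater height, so they are not extremal. Hence it is a quotient of $M^\circ(\tau_j)$.
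\end{proof}

\begin{thm}\label{t:count}
For every $\xi\in X$, the extremal weights of $M(\xi)$ are exactly the $\tau\preceq\xi$, and
\[
\dim M(\xi)=\sum_{\tau\preceq\xi}\dim M^\circ(\tau).
\]
Moreover, this number does not depend on $\F$.
\end{thm}

\begin{proof}
Choose $n\in\Z_{>0}$ such that $\eta=n\xi$ is integral. For $\tau\preceq\eta$ and $\gamma\in\hat Q^+\setminus\{0\}$, the affine function $a\mapsto q_{a\tau}(\gamma)$ is positive for small $a>0$, by \eqref{e:pos}. It has a zero in $(0,1]$ only if $q_\tau(\gamma)\le0$, which happens for finitely many pairs $(\tau,\gamma)$. Choose a multiple $N$ of $n$ such that all these zeros lie in $\frac1N\Z$, and put $b_j=j/N$. Then $q_{b_1\tau}(\gamma)\ge0$ always, and
\[
q_{b_j\tau}(\gamma)\ge0\iff q_{b_{j-1}\tau}(\gamma)>0\qquad(2\le j\le N).
\]
Set $d_0(\tau)=1$ and $d_j(\tau)=\dim M(b_j\tau)$. We have just shown that $\dim M^\circ(b_j\tau)=d_{j-1}(\tau)$ for $1\le j\le N$. Note that $b_j\sigma\preceq b_j\tau$ implies $\sigma\preceq\tau$. So Lemma \ref{l:ineq} and Proposition \ref{p:ext}(c) give
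\begin{equation}\label{e:rec}
d_j(\tau)\le\sum_{\sigma:\ b_j\sigma\preceq b_j\tau}d_{j-1}(\sigma).
\end{equation}
Define $p_j(\tau)$ by $p_0(\tau)=1$ and the same recursion with equality. Then $d_j(\tau)\le p_j(\tau)$.

The number $p_N(\eta)$ counts the sequences $\sigma_N,\dots,\sigma_1$ with $\sigma_N\preceq\eta$ and $b_j\sigma_j\preceq b_j\sigma_{j+1}$ for $j<N$. To such a sequence attach the path which has the velocities $\sigma_N,\dots,\sigma_1$ in this order, each for time $1/N$. It passes from $\sigma_{j+1}$ to $\sigma_j$ at time $1-b_j$. For integral $\sigma$, the weights $b_j\sigma$ and $(1-b_j)\sigma$ have the same admissible roots, so this is an LS path. Distinct sequences give distinct paths. By Theorem \ref{t:LS} and \eqref{e:lower}, we get $p_N(\eta)\le d_N(\eta)$, and hence equality.

Since $\sigma=\tau$ is one of the indices in \eqref{e:rec}, we have $p_j(\eta)-d_j(\eta)\ge p_{j-1}(\eta)-d_{j-1}(\eta)$. Therefore $d_j(\eta)=p_j(\eta)$ for all $j$, and \eqref{e:rec} is an equality for $\tau=\eta$. Taking $j=N/n$ gives the formula and its independence of $\F$. As each $M^\circ(\tau)$ is nonzero, Lemma \ref{l:ineq} now shows that every $\tau\preceq\xi$ is a weight of $M(\xi)$.
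\end{proof}

\subsection{Raising the level}

\begin{thm}\label{t:flag}
Let $\lambda\in P^+$ and let $0<\ell<\ell'$ be rational. There is a filtration by graded $U_\F(\lie g[t])$-submodules $0=D_0\subset\dots\subset D_k=D_\F(\ell,\lambda)$ such that $D_j/D_{j-1}\cong D_\F(\ell',\lambda_j,m_j)$. Here $k$, $\lambda_j\in P^+$, and $m_j\in\Z_{\ge0}$ do not depend on $\F$, and $|\lambda_j|\le|\lambda|$.
\end{thm}

\begin{proof}
Let $C_\lambda$ be the set of numbers $(|\nu|^2-|\mu|^2)/(2r)$, where $r\in\Z_{>0}$ and $\mu,\nu\in P$ have norm at most $|\lambda|$. It meets $[\ell,\ell']$ in a finite set, and $C_{\lambda'}\subseteq C_\lambda$ if $|\lambda'|\le|\lambda|$. Raising the level in finitely many steps and refining filtrations, we may therefore assume that $C_\lambda$ does not meet the open interval $(\ell,\ell')$.

View $D_\F(\ell,\lambda)$ at level $\ell$ and identify it with $M(\xi)$, where $\xi=\lambda+\ell\Lambda_0$. By Theorem \ref{t:count}, its set of extremal weights is $S=\{\tau:\tau\preceq\xi\}$, which does not depend on $\F$. By Lemma \ref{l:sym}, $S$ is a union of $\W$-orbits. Represent them by
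\[
\tau_j=\lambda_j+\ell\Lambda_0+m_j\delta\quad(1\le j\le k),\qquad\lambda_j\in P^+,\quad m_1\ge\dots\ge m_k=0 .
\]
Then $|\lambda_j|^2+2\ell m_j=|\lambda|^2$. Let $D_j$ be the $U_\F(\lie g[t])$-submodule generated by the lines $M(\xi)_{\tau_i}$ with $i\le j$. It contains $M(\xi)_\tau$ for all $\tau\in\W\tau_i$, $i\le j$. Also $D_k=M(\xi)$, since $\xi$ is one of the $\tau_j$.

The module $D_j/D_{j-1}$ is generated by a vector of weight $\lambda_j$ and degree $m_j$, and it has no extremal weight of greater degree. So a weight $\mu$ of its piece of degree $m_j+r$ satisfies $|\mu|^2+2\ell r\le|\lambda_j|^2$, strictly if $r>0$. By the assumption on $C_\lambda$, it then satisfies $|\mu|^2+2\ell'r\le|\lambda_j|^2$. Lemma \ref{l:univ} gives a surjection
\begin{equation}\label{e:surj}
D_\F(\ell',\lambda_j,m_j)\twoheadrightarrow D_j/D_{j-1}.
\end{equation}

Now view $D_\F(\ell',\lambda_j,m_j)$ at level $\ell$. By Proposition \ref{p:DM} and since $\ell<\ell'$, it is a quotient of $M(\tau_j)$ whose extremal weights all have degree $m_j$. By Proposition \ref{p:ext}(c), these weights are reached from $\tau_j$ by reflections in roots of degree $0$, so they lie in $\W\tau_j$. Lemma \ref{l:ineq} and Theorem \ref{t:count} yield
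\[
\sum_j\dim D_\F(\ell',\lambda_j,m_j)\le\sum_{\tau\in S}\dim M^\circ(\tau)=\dim M(\xi)=\sum_j\dim D_j/D_{j-1}.
\]
Hence every map \eqref{e:surj} is an isomorphism.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Graded local Weyl modules as Demazure modules}

\begin{thm}\label{t:weyl}
For every $\lambda\in P^+$, we have $W_\F^c(\lambda)=D_\F(1/r^\vee,\lambda)$. In particular, $W^c_\F(\lambda)$ is finite-dimensional and its dimension does not depend on $\F$.
\end{thm}

\begin{proof}
By Lemma \ref{l:univ}, it suffices to show that $|\mu|^2+2r/r^\vee\le|\lambda|^2$ whenever $W^c_\F(\lambda)[r]_\mu\ne0$. For $r=0$ this is Lemma \ref{l:wts}. Suppose it fails in some degree $d>0$, and let $V$ be the quotient of $W_\F^c(\lambda)$ by all degrees greater than $d$. Put
\[
\ell=\min\Big\{\frac{|\lambda|^2-|\mu|^2}{2r}\ :\ r>0,\ V[r]_\mu\ne0\Big\}.
\]
By Lemma \ref{l:wts} and our assumption, $0<\ell<1/r^\vee$. Viewed at level $\ell$, $V$ is a quotient of $M(\lambda+\ell\Lambda_0)$ with an extremal weight of positive degree. This contradicts Proposition \ref{p:ext}(c) and Lemma \ref{l:small}. The last assertion follows from Proposition \ref{p:DM} and Theorem \ref{t:count}.
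\end{proof}

If $\lie g$ is simply laced, then $r^\vee=1$, and we obtain part (a) of Theorem \ref{t:main}, as well as part (b) with $k=1$. Otherwise, part (b) is Theorem \ref{t:flag} with $\ell=1/r^\vee$ and $\ell'=1$.

\subsection{Truncated loop algebras}

For parts (c) and (d), the only consequence of the above that we need is the finite-dimensionality of $W^c_\F(\lambda)$.

Let $\A=\F$ if $\F$ has characteristic zero, and let $\A$ be the ring of Witt vectors of $\F$ otherwise. Thus $\A$ is a local principal ideal domain of characteristic zero with residue field $\F$. Let $\K$ be its field of fractions and $\lie g_\K$ the $\K$-form of $\lie g$ given by the Chevalley basis. For a commutative $\A$-algebra $B$ which is free as an $\A$-module, let $\cU(B)$ be the $\A$-subalgebra of $U(\lie g_\K\otimes_\A B)$ generated by the $(x_\alpha^\pm\otimes b)^{(k)}$ with $b\in B$. Put $\cU_\F(B)=\F\otimes_\A\cU(B)$. For $x=x_\alpha^\pm$ and $c\in\A$, we have
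\begin{equation}\label{e:add}
(x\otimes(b+cb'))^{(k)}=\sum_ic^i\,(x\otimes b')^{(i)}(x\otimes b)^{(k-i)} .
\end{equation}
So it is enough to let $b$ run over a basis, and the image of $(x\otimes b)^{(k)}$ in $\cU_\F(B)$ depends only on the class of $b$ in $\F\otimes_\A B$. Since torsion-free $\A$-modules are flat, it follows that
\[
\cU_\F(\A[t])=U_\F(\lie g[t]),\qquad\cU_\F(\A[t^{\pm1}])=U_\F(\tlie g),\qquad\cU_\F(B'\times B'')=\cU_\F(B')\otimes\cU_\F(B'').
\]
The construction is functorial in $B$ and preserves surjections. The diagonal $B\to B\times B$ induces the comultiplication.

Fix $\bom=\prod_{j=1}^m\bom_{\lambda_j,a_j}$ with $m\ge1$ and distinct $a_j$, and put $\lambda=\sum_j\lambda_j$. Lift each $a_j$ to $\tilde a_j\in\A^\times$ and put $\pi=\prod_j(t-\tilde a_j)$. Consider the functionals
\[
\chi_j(h\otimes b)=\lambda_j(h)\,b(\tilde a_j)\qquad\text{and}\qquad\chi=\sum_j\chi_j
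\]
on $\lie h_\K\otimes_\A\A[t^{\pm1}]$. Extended to the enveloping algebra, $\chi$ maps $\Lambda_i^\pm(u)$ to $\prod_j(1-\tilde a_j^{\pm1}u)^{\lambda_j(h_i)}$. So $\chi$ takes values in $\A$ on $\A\otimes U_\Z(\tlie h)$, and it reduces to $\bom$. Fix an integer $N$ which is invertible in $\F$ and exceeds all degrees occurring in $W^c_\F(\lambda)$ and in the $W_\F^c(\lambda_j)$.

\begin{lem}\label{l:kill}
In $W_\F(\bom)$ we have $(x_\alpha^-\otimes b)^{(k)}w=0$ for all $\alpha\in R^+$, $k>0$, and $b\in\pi^N\A[t^{\pm1}]$.
\end{lem}

\begin{proof}
Fix $\alpha$, and let $T$ be the set of $b\in\F[t^{\pm1}]$ such that $(x_\alpha^-\otimes b)^{(k)}w=0$ for all $k>0$. By \eqref{e:add}, $T$ is a vector subspace. For $g\in\pi\A[t^{\pm1}]$, the substitution $t\mapsto g$ induces a homomorphism $U_\F(\lie g[t])\to U_\F(\tlie g)$, which respects the triangular decompositions and is the identity on $U_\F(\lie g)$. Since $\chi(h\otimes g^s)=0$ for $s>0$, the vector $w$ satisfies the relations of $W^c_\F(\lambda)$ for the pulled back action. By the choice of $N$, it follows that $g^N\in T$.

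Thus $T$ contains $\pi^N(1+cb)^N$ for all $b\in\F[t^{\pm1}]$ and $c\in\F$. As $\F$ is infinite, $T$ contains the coefficient of $c$ in this expression, which is $N\pi^Nb$.
\end{proof}

The $\tilde a_j$ and their pairwise differences are units, so the Chinese remainder theorem gives
\[
B:=\A[t^{\pm1}]/(\pi^N)=\prod_jB_j,\qquad B_j=\A[t]/((t-\tilde a_j)^N).
\]
Let $z$ be the generator of the Verma module of highest weight $\chi$ for $\lie g_\K\otimes_\A B$, and put $Z=\F\otimes_\A\cU(B)z$. Let $\bar Z$ be the quotient of this $\cU_\F(B)$-module by the relations
\begin{equation}\label{e:int}
(x_\alpha^-)^{(k)}z=0\qquad(\alpha\in R^+,\ k>\lambda(h_\alpha)).
\end{equation}
Define $Z_j$ and $\bar Z_j$ in the same way from $B_j$, $\chi_j$, and $\lambda_j$.

\begin{lem}\label{l:trunc}\mbox{}
\begin{enumerate}[(a)]
\item The pull-back of $\bar Z$ along $\A[t^{\pm1}]\to B$ is isomorphic to $W_\F(\bom)$.
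\item The pull-back of $\bar Z_j$ along $\A[t]\to B_j$, $t\mapsto t-\tilde a_j$, is isomorphic to $W^c_\F(\lambda_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By the PBW theorem, the graded ring associated with the usual filtration of $\A\otimes U_\Z(\tlie n^-)$ is the divided power algebra of $\bigoplus_\alpha x_\alpha^-\otimes\A[t^{\pm1}]$. Hence the ordered monomials in the $(x_\alpha^-\otimes b)^{(k)}$ form a basis of $\A\otimes U_\Z(\tlie n^-)$ when $b$ runs over any basis of $\A[t^{\pm1}]$. Take the basis consisting of the $t^i$ with $0\le i<mN$ and the $\pi^Nt^i$ with $i\in\Z$, and place factors of the second kind on the right. A monomial with such a factor kills $z$. The remaining monomials, applied to $z$, are linearly independent in the Verma module, so they give an $\A$-basis of $\cU(B)z$. It follows that the $U_\F(\tlie g)$-module $Z$ has the defining relations
\[
U_\F(\tlie n^+)^0z=0,\qquad hz=\bom(h)z,\qquad(x_\alpha^-\otimes\pi^Nt^i)^{(k)}z=0\quad(k>0).
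\]
By Lemma \ref{l:kill}, the last family becomes redundant once \eqref{e:int} is imposed. What is left is the presentation of $W_\F(\bom)$.

(b) This map is onto with kernel $(t^N)$, and $\chi_j$ pulls back to the functional which is $\lambda_j$ on $\lie h$ and zero on $\lie h[t]_+$. The same argument, with the basis $\{t^i\}$ of $\A[t]$, presents $\bar Z_j$ by the relations of $W^c_\F(\lambda_j)$ together with the vanishing of the $(x^-_{\alpha,i})^{(k)}$, $i\ge N$, $k>0$, on the generator. The latter relations already hold in $W^c_\F(\lambda_j)$, by the choice of $N$.
\end{proof}

\subsection{The isomorphism between local and graded local Weyl modules}

Given $a\in\F^\times$ with lift $\tilde a$, let $\varphi_a$ be the automorphism of $U_\F(\lie g[t])$ induced by the automorphism $t\mapsto t-\tilde a$ of $\A[t]$. Apply Lemma \ref{l:trunc} with $m=1$ and $\bom=\bom_{\lambda,a}$, so that $\bar Z=\bar Z_1$. Its first part identifies this module with $W_\F(\bom_{\lambda,a})$, and its second part identifies the pull-back by $\varphi_a$ with $W^c_\F(\lambda)$. This proves Theorem \ref{t:main}(c).

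\subsection{The tensor product factorization}\label{ss:tp}

For $m=0$, part (d) says that $W_\F(\bom_{0,1})$ is the trivial module, which follows from part (c) and Lemma \ref{l:wts}. Let $m\ge1$. By Lemma \ref{l:trunc}(a), applied to $\bom$ and to each $\bom_{\lambda_j,a_j}$, it suffices to prove that $\bar Z=\bigotimes_j\bar Z_j$.

By construction, $Z=\bigotimes_jZ_j$ as a module for $\cU_\F(B)=\bigotimes_j\cU_\F(B_j)$. If $1_j\in B$ denotes the unit of $B_j$, then $\bigotimes_j\bar Z_j$ is the quotient of $Z$ by the relations
\begin{equation}\label{e:intj}
(x_\alpha^-\otimes1_j)^{(k)}z=0\qquad(\alpha\in R^+,\ 1\le j\le m,\ k>\lambda_j(h_\alpha)).
\end{equation}
These imply \eqref{e:int}, by \eqref{e:add} and $1=\sum_j1_j$. Conversely, Lemma \ref{l:sym} shows that $\lambda-k\alpha$ is not a weight of $\bar Z$ for large $k$, so $(x_\alpha^-\otimes1_j)^{(k)}z=0$ in $\bar Z$ for large $k$. For the copy of $U_\F(\lie g)$ in the $j$th tensor factor, $z$ is a highest-weight vector of weight $\lambda_j$. Applying Lemma \ref{l:sym} to the $U_\F(\lie g)$-module it generates, we obtain \eqref{e:intj} in $\bar Z$. Hence the two quotients of $Z$ coincide, and the proof of Theorem \ref{t:main} is complete.\hfill\qedsymbol

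\begin{rem}
In \cite{BMM}, Theorem \ref{t:main} is applied to a conjecture of \cite{JM} on reduction modulo $p$ and to fusion products. These applications use in addition that $\dim W^c_\C(\lambda)$ is multiplicative in $\lambda$ \cite[Corollary A]{Na}. That statement is not part of Theorem \ref{t:main}, and we have neither used nor reproved it.
\end{rem}

\end{document}
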